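\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\scrP}{{\mathscr P}}
\newcommand{\scrX}{{\mathscr X}}
\newcommand{\scrT}{{\mathscr T}}
\newcommand{\scrE}{{\mathscr E}}
\newcommand{\co}{\operatorname{co}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Necessary and sufficient criteria\\ for posterior consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ and $B$ be subsets of a dominated, possibly mis-specified model
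for i.i.d.\ data. Kleijn and Zhao gave a sufficient condition for the
posterior mass of $V$ to vanish under every prior that charges $B$. We
determine exactly when this happens, without assumptions on moments,
Kullback-Leibler divergences or covering numbers. The mass vanishes
exponentially fast for all such priors if and only if, for every $Q\in B$,
there is a stopping time of finite mean at which the expected likelihood
ratio of $P$ to $Q$ is below one, uniformly in $P\in V$. The same stopping
times give the exact worst-case exponent. Almost-sure convergence without a
rate is characterized by a maximal inequality for finite mixtures. For convex
$V$ this inequality is equivalent to the non-strict form of the stopping
criterion; a counterexample shows that in general it is weaker. Consequences
include a converse to Schwartz's theorem and a sharp threshold for priors that
charge neighbourhoods of other than Kullback-Leibler type.
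\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

Many theorems on posterior consistency have a common form: if the model
satisfies some condition, then a set $V$ of unwanted distributions loses its
posterior mass under every prior that charges a suitable set $B$. Such a
theorem leaves the statistician free to choose the rest of the prior. The
purpose of this paper is to find the condition on the model that is necessary
as well as sufficient for this conclusion.

\subsection{Introduction}

Let $X_1,X_2,\ldots$ be i.i.d.\ from a distribution $P_0$ on a measurable
space $\scrX$, and write $\PP$ and $\EE$ for the law of the sequence and
its expectation. The model $\scrP$ is a measurable space of distributions $P$
with densities $p$ relative to a $\sigma$-finite measure $\nu$, and
$(P,x)\mapsto p(x)\in[0,\infty)$ is jointly measurable. We assume that $P_0$
has a $\nu$-density $p_0$, but not that $P_0\in\scrP$. With
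$p^n=\prod_{i\le n}p(X_i)$ and $X^n=(X_1,\ldots,X_n)$, a prior $\Pi$ has
posterior
\begin{equation}
  \label{eq:posterior}
  \Pi(V|X^n)=\int_V p^n\,d\Pi(P)\biggm/\int_\scrP p^n\,d\Pi(P).
\end{equation}
Put $K(Q)=P_0\log(p_0/q)$ and call $\Pi$ a Kullback-Leibler prior if
$\Pi(K<\delta)>0$ for all $\delta>0$.

Schwartz \cite{Schwartz65} proved that $\Pi(V|X^n)\to0$ almost surely for every
Kullback-Leibler prior, provided $P_0$ can be tested against $V$ uniformly
consistently. Sieves \cite{Barron99} and summability conditions
\cite{Walker04} weaken the testing requirement by restricting the prior. For a
given Kullback-Leibler prior, Barron \cite{Barron88} and Xing and Ranneby
\cite{Xing08} characterized exponential decay of posterior mass.

If the prior stays away from $P_0$, the available general conditions are only
sufficient. Berk \cite{Berk66} and Shalizi \cite{Shalizi09} rely on limits of
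normalized log-likelihood ratios. Kleijn and van der Vaart \cite{Kleijn06} and
Ramamoorthi, Sriram and Martin \cite{Ramamoorthi15} use moments of likelihood
ratios relative to a minimizer of $K$. Kleijn \cite{Kleijn21} combines
Bayesian tests with remote contiguity of the prior predictive distributions.
Our starting point is the following result, which needs neither a
Kullback-Leibler prior nor a minimizer of $K$. Here $\co$ denotes the convex
hull and $P_n^\Pi=\int P^n\,d\Pi(P)$.

\begin{theorem}[Kleijn and Zhao {\cite[theorem 1.6]{KZ}}]
\label{thm:KZ}
Suppose that $P_0^n\ll P_n^\Pi$ for all $n$. For $1\le i\le N$, let $V_i,B_i$
be measurable sets with $\Pi(B_i)>0$, with $\sup_{Q\in B_i}P_0(p/q)<\infty$
for all $P\in V_i$, and with
\begin{equation}
  \label{eq:KZ}
  \inf_{0\le\alpha\le1}\ \sup_{P\in\co(V_i)}\ \sup_{Q\in B_i}
  P_0\Bigl(\frac pq\Bigr)^\alpha<1 .
\end{equation}
Then $\Pi(V_1\cup\cdots\cup V_N|X^n)\to0$ almost surely.
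\end{theorem}

The theorem treats each pair $(V_i,B_i)$ separately, so we consider a single
pair $(V,B)$. Its hypotheses fail in simple problems.

\begin{example}
\label{ex:intro}
Take the normal location model $\{N(\theta,1)\}$ and $B=\{N(0,1)\}$. If
$V=\{\theta\ge1\}$ and $P_0$ has a polynomial right tail, all moments of
positive order in (\ref{eq:KZ}) are infinite. Nevertheless $V$ can lose its
mass exponentially fast, even when $P_0\log(p/q)$ is undefined. If instead
$V=\{\theta\neq0\}$ and $P_0=N(0,s^2)$, then $V$ and $B$ are not separated at
all. Here the posterior is consistent for all priors that charge $B$ if and
only if $s\le1$. (See examples~\ref{ex:heavy} and~\ref{ex:normal}.)
\end{example}

\subsection{Main result}

We replace the single observation in (\ref{eq:KZ}) by a random number of
observations. The convex hull, the power $\alpha$ and the integrability
assumption can then be dropped. Let $\scrT$ be the set of stopping times
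$\tau\ge1$ for the data with $\EE\tau<\infty$. For a finite measure $\mu$ on
$V$, write
\[
  L_n(P,Q)=\frac{p^n}{q^n},\qquad m_n(\mu)=\int p^n\,d\mu(P),\qquad
  M_n(\mu,Q)=\frac{m_n(\mu)}{q^n},
\]
and define
\begin{equation}
  \label{eq:defs}
  \pi_\tau(V,Q)=\sup_{P\in V}\EE\,L_\tau(P,Q),\qquad
  \gamma(V,Q)=\sup_{\tau\in\scrT}
  \frac{\log^+\bigl(1/\pi_\tau(V,Q)\bigr)}{\EE\tau}\in[0,\infty].
\end{equation}
We say that $(V,Q)$ satisfies the \emph{maximal inequality} if, for some
integer $N\geq1$,
\begin{equation}
  \label{eq:max}
  \sup_\mu\,\PP\Bigl(\,\sup_{n\ge N}M_n(\mu,Q)>N\Bigr)<1,
\end{equation}
where $\mu$ ranges over the finitely supported probability measures on $V$.

\begin{theorem}
\label{thm:main}
Let $V$ and $B$ be disjoint, non-empty, measurable subsets of $\scrP$.
\begin{itemize}
\item[(i)] $\Pi(V|X^n)$ tends to zero exponentially fast, almost surely, for
every prior with $\Pi(B)>0$, if and only if for every $Q\in B$ there is a
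$\tau\in\scrT$ with
\begin{equation}
  \label{eq:stop}
  \pi_\tau(V,Q)<1 .
\end{equation}
\item[(ii)] $\Pi(V|X^n)\to0$ almost surely for every prior with $\Pi(B)>0$, if
and only if for every $Q\in B$ the maximal inequality holds and
$P_0(p/q=1)<1$ for all $P\in V$. The maximal inequality holds whenever
$\pi_\tau(V,Q)\le1$ for some $\tau\in\scrT$. If it fails for some $Q\in B$,
then $\limsup_n\Pi(V|X^n)=1$ almost surely for some prior that charges $B$.
\item[(iii)] The map $Q\mapsto\gamma(V,Q)$ is measurable and, for every prior,
\begin{equation}
  \label{eq:exponent}
  \limsup_{n\to\infty}\frac1n\log\Pi(V|X^n)\le-\esssup_{Q\sim\Pi}\gamma(V,Q)
  \quad\text{almost surely.}
\end{equation}
There is a probability measure $\mu^*$ on $V$ such that, for every $Q\notin V$
and $\Pi=\frac12(\mu^*+\delta_Q)$, the left-hand side equals $-\gamma(V,Q)$
almost surely.
\end{itemize}
\end{theorem}

No uniformity in $Q$ is required. Part (ii) says that posterior odds which are
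merely bounded, for all priors, must tend to zero unless some $P\in V$ has the
same likelihood as $Q$. In view of (i), one might conjecture that the maximal
inequality is equivalent to $\pi_\tau(V,Q)\le1$ for some $\tau\in\scrT$. This
is true for convex $V$ (theorem~\ref{thm:convex}) and false in general
(example~\ref{ex:counter}).

The closest work outside the Bayesian literature is that of Ram and Ramdas
\cite{Ram26}, who found the optimal growth rate of evidence against a
composite i.i.d.\ hypothesis. When $K(Q)<\infty$, the exponent $\gamma(V,Q)$ is
the positive part of their rate minus $K(Q)$ (theorem~\ref{thm:KL}). In that
regime the value of the exponent is the Bayesian counterpart of their theorem.
Their rate does not determine the answer when it and $K(Q)$ are both infinite,
and it does not decide consistency when the two are equal. To our knowledge,
the stopping criterion and part (ii), which cover these cases, are new.

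Section~\ref{sec:cons} states the lemmata behind theorem~\ref{thm:main}.
Section~\ref{sec:var} derives theorem~\ref{thm:KZ}, a converse to Schwartz's
theorem and a criterion for priors that charge other neighbourhoods.
Section~\ref{sec:disc} contains examples. Proofs are collected in the appendix.

\subsection*{A note on conventions}

We set $0/0=0$, $a/0=\infty$ for $a>0$, $0\cdot\infty=0$ and
$(p/q)^0=1\{p>0\}$. Then $L_n$ is multiplicative over consecutive blocks of
data and $M_n=\int L_n\,d\mu$. Since $P_0\ll\nu$, each $m_n(\mu)$ is finite
almost surely, and once $m_n(\mu)$ is zero it stays zero. If the numerator of
(\ref{eq:posterior}) vanishes, the posterior mass of $V$ is read as zero. The
assertions of necessity do not exploit this convention: the priors that
witness them satisfy $P_0^n\ll P_n^\Pi$ for all $n$.

\section{Posterior consistency}
\label{sec:cons}

In this section $V$ is non-empty and measurable, and $Q$ is any distribution
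with a $\nu$-density $q$. Note that $M_n(\mu,Q)$ is a symmetric function of
$X^n$. By the Hewitt-Savage zero-one law, quantities such as
$\limsup_n M_n(\mu,Q)$ are therefore almost surely constant.

\subsection{A least favourable mixture}

Let $V^n=\{P^n:P\in V\}$. The function $g_n$ in the first lemma is the reverse
information projection of $P_0^n$ on $\co(V^n)$. Its existence is known
\cite{Li99,Lardy23,Larsson25}; we include a short proof along the lines of
\cite{Larsson25}. The idea of mixing, with polynomial weights, one unfavourable
prior for each sample size goes back to the counterexample in \cite{Barron99}.

\begin{lemma}
\label{lem:ripr}
For every $n$ there is a symmetric measurable $g_n:\scrX^n\to[0,\infty)$ which
is the $P_0^n$-almost-sure limit of a sequence of densities from $\co(V^n)$
and satisfies $\EE(p^n/g_n)\le1$ for all $P\in V$. Moreover, there is a
probability measure $\mu^*$ on $V$ such that, for every finite measure $\mu$ on
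$V$, almost surely for all large $n$,
\begin{equation}
  \label{eq:sandwich}
  m_n(\mu)\le n^2g_n\le 4n^4\,m_n(\mu^*).
\end{equation}
\end{lemma}

Thus no mixture over $V$ has a smaller exponent than the constant
\begin{equation}
  \label{eq:Gamma}
  \Gamma(V,Q)=\liminf_{n\to\infty}-\frac1n\log M_n(\mu^*,Q)\in[-\infty,\infty].
\end{equation}

\subsection{Stopping times of finite mean}

To pass from consistency to a stopping time we extend a familiar property of
random walks with drift. The proof combines time reversal
\cite[section XII.2]{Feller71} with the second-moment argument of
\cite{Kochen64}.

\begin{lemma}
\label{lem:entrance}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ and, for each $n$, let $S_n$ be a measurable,
permutation-invariant set of $n$-tuples. If almost surely
$(Y_1,\ldots,Y_n)\in S_n$ for all large $n$, then the first $n\ge1$ with
$(Y_1,\ldots,Y_n)\in S_n$ has finite mean.
\end{lemma}

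For the opposite direction, consider for $c\in\mathbb R$ the condition
\begin{equation}
  \label{eq:disc}
  \sup_{P\in V}\EE\bigl[e^{c\tau}L_\tau(P,Q)\bigr]\le1
  \quad\text{for some }\tau\in\scrT .
\end{equation}
Repeating $\tau$ cuts the data into i.i.d.\ blocks, and $e^{cn}M_n$ is a
supermartingale along the ends of the blocks. The difficulty is that no moment
bound is available inside a block. We use exchangeability instead. Given the
unordered sample, every large $n$ has probability bounded away from zero of
being the end of a block, for one of finitely many ways of starting the blocks.

\begin{lemma}
\label{lem:blocks}
If (\ref{eq:disc}) holds, then $\limsup_n e^{cn}M_n(\mu,Q)<\infty$ almost
surely for every finite measure $\mu$ on $V$.
\end{lemma}

Together these lemmata identify the exponent.

\begin{proposition}
\label{prop:gamma}
$\gamma(V,Q)=\max\{\Gamma(V,Q),0\}$.
\end{proposition}

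\subsection{Bounded posterior odds}

The last lemma deals with convergence that need not be exponential. The
equivalence of (a) and (b) is a form of Banach's principle. The step to (c)
uses the fact that conditioning on finitely many observations does not change
the limit superior.

\begin{lemma}
\label{lem:bounded}
The following are equivalent:
\begin{itemize}
\item[(a)] $(V,Q)$ satisfies the maximal inequality;
\item[(b)] $\limsup_nM_n(\mu,Q)<\infty$ almost surely, for every finite measure
$\mu$ on $V$;
\item[(c)] $M_n(\mu,Q)\to\mu\{P:P_0(p/q=1)=1\}$ almost surely, for every finite
measure $\mu$ on $V$.
\end{itemize}
\end{lemma}

Theorem~\ref{thm:main} follows from these results by integrating over $Q$.

\section{Variations on Schwartz's theorem}
\label{sec:var}

\subsection{Convex hulls}

For convex sets the criteria reduce to a question about one random walk. With
$g_1$ as in lemma~\ref{lem:ripr}, put
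$G_n=\prod_{i\le n}g_1(X_i)\big/q^n$.

\begin{theorem}
\label{thm:convex}
If $G_n\to0$ almost surely, then $\gamma(V,Q)>0$. If $V$ is convex, the
following are equivalent:
\begin{itemize}
\item[(a)] $(V,Q)$ satisfies the maximal inequality;
\item[(b)] $\pi_\tau(V,Q)\le1$ for some $\tau\in\scrT$;
\item[(c)] either $G_n\to0$ almost surely, or $g_1=q$ $P_0$-almost surely.
\end{itemize}
\end{theorem}

If $P_0\log(g_1/q)$ is defined, then $G_n\to0$ exactly when it is negative. If
the steps of $\log G_n$ are finite but have no mean, Erickson's integral test
\cite{Erickson73} decides. The next corollary contains theorem~\ref{thm:KZ}.

\begin{corollary}
\label{cor:KZ}
Suppose that $\Pi(B)>0$ and that for every $Q\in B$ there is an
$\alpha\in[0,1]$ with $\sup_{P\in\co(V)}P_0(p/q)^\alpha<1$. Then $\Pi(V|X^n)$
tends to zero exponentially fast, almost surely.
\end{corollary}

\subsection{Kullback-Leibler priors}

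Define
\[
  K_k(V)=\EE\log\frac{p_0^k}{g_k}\in[0,\infty],\qquad
  K_\infty(V)=\sup_{k\ge1}\frac{K_k(V)}k .
\]
The number $K_k(V)$ is the Kullback-Leibler divergence from $P_0^k$ to its
reverse information projection, and $K_\infty(V)$ is the growth rate of Ram and
Ramdas \cite{Ram26}. The use of blocks of fixed length in the next proof is
taken from their work.

\begin{theorem}
\label{thm:KL}
Unless $K(Q)$ and $K_\infty(V)$ are both infinite,
\[
  \Gamma(V,Q)=K_\infty(V)-K(Q).
\]
Furthermore, $K_k(V)>0$ if and only if $P_0^k$ lies at positive
total-variation distance from $\co(V^k)$.
\end{theorem}

By the Hahn-Banach theorem and Hoeffding's inequality, such a separation for
some $k$ is equivalent to the existence of uniformly consistent tests of $P_0$
against $V$. So $K_\infty(V)>0$ is Schwartz's testing condition. It turns out to
be necessary, even for priors with prescribed null sets.

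\begin{theorem}
\label{thm:converse}
Assume that for every $\delta>0$ there is a $Q\in\scrP$ with $0<K(Q)<\delta$.
\begin{itemize}
\item[(i)] If $K_\infty(V)>0$, then
$\limsup_n n^{-1}\log\Pi(V|X^n)\le-K_\infty(V)$ almost surely, for every
Kullback-Leibler prior.
\item[(ii)] If $K_\infty(V)=0$, then $\Pi(V|X^n)\to1$ almost surely, for some
Kullback-Leibler prior.
\end{itemize}
Suppose in addition that $\scrP$ is separable and $V$ is open in the Hellinger
metric. Let $\Pi_0$ be any Kullback-Leibler prior of full Hellinger support
without an atom at $P_0$. Then the prior in (ii) can be chosen equivalent to
$\Pi_0$.
\end{theorem}

\begin{remark}
It is essential that $g_k$ is taken from a \emph{closure} of the convex hull.
In the model of uniform distributions on intervals, let $P_0=U[0,1]$ and
$V=\{U[a,1]:0<a<1\}$. Every $P\in\co(V)$ has $K(P)=\infty$, but
$K_\infty(V)=0$. Since $K(U[0,b])=\log b$ for $b>1$,
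theorem~\ref{thm:converse} gives a Kullback-Leibler prior whose posterior
concentrates on $V$. So Kullback-Leibler separation from the convex hull alone,
as in \cite[lemma 3.1]{KZ}, does not suffice.
\end{remark}

\subsection{Priors that charge other neighbourhoods}

A central question in \cite{KZ} is when Kullback-Leibler neighbourhoods may be
replaced by other sets, such as Hellinger balls. The answer is governed by one
number.

\begin{corollary}
\label{cor:nbhd}
Let $(B_j)$ be a finite or countable family of non-empty measurable sets and
put $\bar K=\inf_j\sup_{Q\in B_j}K(Q)$. If $\bar K<K_\infty(V)$, then every prior
that charges all $B_j$ satisfies
$\limsup_nn^{-1}\log\Pi(V|X^n)\le\bar K-K_\infty(V)$ almost surely. If
$\bar K>K_\infty(V)$, then some prior that charges all $B_j$ satisfies
$\limsup_n\Pi(V|X^n)=1$ almost surely.
\end{corollary}

For metric balls shrinking to $P_0$, $\bar K$ is the limit superior of $K(Q)$ as
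$Q\to P_0$. Hence full metric support alone cannot guarantee that a set with
$K_\infty(V)<\bar K$ loses its posterior mass.

\section{Some examples, conclusions and discussion}
\label{sec:disc}

\subsection{Some examples}

The first two examples concern the model $\{N(\theta,1)\}$ with $Q=N(0,1)$. The
likelihood ratio is $L_n=\exp\{n\theta(\bar X_n-\theta/2)\}$, where $\bar X_n$
is the sample mean.

\begin{example}
\label{ex:heavy}
Let $V=\{\theta\ge1\}$, let $P_0$ have any Lebesgue density and let $a$ be the
almost-sure value of $\limsup_n\bar X_n$. If $a<b<\frac12$, the first time
$\tau$ at which $\bar X_n\le b$ has finite mean by lemma~\ref{lem:entrance}, and
$L_\tau\le e^{-(1/2-b)\tau}$ for all $\theta\ge1$. Lemma~\ref{lem:blocks} gives
$\Gamma\ge\frac12-b$. A point mass at $\theta=1$ gives $\Gamma\le\frac12-a$. So
$\gamma(V,Q)=(\frac12-a)^+$.

Suppose that $P_0(X>x)\sim x^{-2/3}$ and $P_0(X<-x)\sim x^{-1/3}$ as
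$x\to\infty$. The positive observations sum to $o(n^2)$ by the
Marcinkiewicz-Zygmund law, while $\min_{i\le n}X_i\le-n^2$ for large $n$ by the
Borel-Cantelli lemma. So $a=-\infty$, and the posterior mass of $V$ decays
faster than any exponential under every prior with an atom at $Q$. Yet $K$ is
infinite throughout the model, $P_0\log(p/q)$ is undefined for $P\in V$, and
$\pi_\tau(V,Q)=\infty$ for every bounded $\tau$. Unbounded stopping times are
therefore needed in theorem~\ref{thm:main}.
\end{example}

\begin{example}
\label{ex:normal}
Let $V=\{\theta\ne0\}$ and $P_0=N(0,s^2)$, so that $Q$ is the unique minimizer
of $K$. Here $\gamma(V,Q)=0$ and $P_0(p/q)=\exp\{\theta^2(s^2-1)/2\}$. If
$s\le1$, theorem~\ref{thm:main}(ii) with $\tau=1$ shows that
$\Pi(V|X^n)\to0$ for every prior with an atom at $Q$.

If $s>1$, choose $1<\beta<s^2$ and let $\mu$ have density proportional to
$\theta^{-1}\log^{-\beta}(1/\theta)$ on $(0,1/e)$, a mixture of the type used by
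Robbins \cite{Robbins70}. By the law of the iterated logarithm,
$\sqrt n\,\bar X_n\sim s(2\log\log n)^{1/2}$ along a subsequence. Along it,
\[
  M_n(\mu,Q)\ge e^{(n\bar X_n^2-1)/2}\,\mu\bigl[\bar X_n,\bar X_n+n^{-1/2}\bigr]
  =(\log n)^{s^2-\beta+o(1)}\to\infty .
\]
So the maximal inequality holds exactly when $s\le1$.
\end{example}

The third example shows that (\ref{eq:max}) cannot be replaced by the
non-strict form of (\ref{eq:stop}).

\begin{example}
\label{ex:counter}
Let $P_0=U[0,1]$, $Q=U[0,2]$, $a_j=2^{-j}$ and $V=\{P_j:j\ge2\}$, where
\[
  P_j=U\bigl[a_j,\ a_j+2(1-a_j)^{1+1/j}\bigr].
\]
The right endpoint exceeds one. Hence $L_n(P_j,Q)=N_{j,n}^{1+1/j}$, where
\[
  N_{j,n}=(1-a_j)^{-n}\,1\{X_1,\ldots,X_n\ge a_j\}
\]
is a martingale in $n$ with mean one. By Ville's inequality and the
Borel-Cantelli lemma, $\sup_nN_{j,n}$ is finite for all $j$ and at most $j^2$
for all large $j$. So $C=\sup_{j,n}N_{j,n}^{1/j}$ is finite almost surely, and
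$M_n(\mu,Q)\le C\sum_j\mu(\{P_j\})N_{j,n}$. The sum is a non-negative
martingale, hence bounded in $n$. By lemma~\ref{lem:bounded} and
theorem~\ref{thm:main}(ii), $\Pi(V|X^n)\to0$ for every prior with an atom at
$Q$.

Now suppose that $\pi_\tau(V,Q)\le1$ for some $\tau\in\scrT$. Since
$L_\tau(P_j,Q)\ge(1-a_j)^{-1/j}N_{j,\tau}$, we have
$\EE N_{j,\tau}\le(1-a_j)^{1/j}\le1-a_j/j$. Optional stopping at $\tau\wedge2^j$
and the bound $(1-a_j)^{-2^j}\le4$ give
\[
  1=\EE N_{j,\tau\wedge2^j}\le1-\frac{a_j}j+4\,\PP(\tau>2^j).
\]
Thus $\EE\tau\ge\sum_{j\ge2}2^{j-1}\PP(\tau>2^j)\ge\sum_{j\ge2}1/(8j)=\infty$, a
contradiction.
\end{example}

\subsection{Conclusions and discussion}

Theorem~\ref{thm:main} settles for which pairs $(V,B)$ the assumption
$\Pi(B)>0$ guarantees that $V$ loses its posterior mass almost surely, and at
what exponential rate. Condition (\ref{eq:KZ}) is one way of producing the
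required stopping time.

The theorem concerns classes of priors. A particular prior may be consistent
when the criteria fail, because it gives little weight to the difficult parts
of $V$; this is the situation treated in
\cite{Barron88,Barron99,Walker04,Xing08}. Theorem~\ref{thm:converse} shows that
such consistency need not survive multiplication of the prior by a positive
density. For priors required to charge several sets at once,
corollary~\ref{cor:nbhd} leaves open the case $\bar K=K_\infty(V)$. We have not
considered sets $V$ that vary with $n$.

\appendix
\section{Proofs}

\subsection{Proofs for section~\ref{sec:cons} and theorem~\ref{thm:main}}

We omit $Q$ from $L_n$ and $M_n$ when it is fixed.

\begin{proof}[Proof of lemma~\ref{lem:ripr}]
Fix $n$ and let $C$ be the closure in $P_0^n$-probability of the ratios
$h/p_0^n$, with $h$ a density from $\co(V^n)$. The set $C$ is convex, and
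$\EE Z\le1$ for $Z\in C$ by Fatou's lemma. We use the following fact
\cite[lemma A1.1]{Delbaen94}: for non-negative random variables $Z_k$ there are
$Z_k'\in\co\{Z_k,Z_{k+1},\ldots\}$ that converge almost surely in $[0,\infty]$.
If all $Z_k$ lie in $C$, the limit is finite and lies in $C$.

For $\delta>0$ the variables $\log(\delta+Z)$, $Z\in C$, are uniformly
integrable. Applying the fact to a maximizing sequence shows that the concave
functional $\EE\log(\delta+Z)$ attains its maximum at some $Z_\delta\in C$.
Differentiate along the segment from $Z_\delta$ to $Z\in C$. The difference
quotients are monotone, so
\[
  \EE\,\frac{\delta+Z}{\delta+Z_\delta}\le1 .
\]
Next take forward convex combinations of $1/k+Z_{1/k}$ that converge almost
surely. Their limit $Z^*$ lies in $C$. Convexity of $x\mapsto1/x$ and Fatou's
lemma give $\EE(Z/Z^*)\le1$ for all $Z\in C$. Choose densities $h_k$ from
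$\co(V^n)$ with $h_k/p_0^n\to Z^*$ almost surely. Put $g_n=\lim_kh_k$ where this
limit exists and is finite, and $g_n=0$ elsewhere. This function is symmetric
and has the required properties.

By Tonelli's theorem and Markov's inequality,
$\PP(m_n(\mu)>n^2g_n)\le\mu(V)/n^2$. Since $h_k\to g_n$, there is a finitely
supported probability measure $\mu_n$ on $V$ with
\begin{equation}
  \label{eq:mun}
  \PP\bigl(m_n(\mu_n)<g_n/2\bigr)\le n^{-2}.
\end{equation}
Put $\mu^*=\sum_n\mu_n/(n(n+1))$. The Borel-Cantelli lemma gives
(\ref{eq:sandwich}).
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:entrance}]
Let $\tau$ be the entrance time and define
\[
  A_n=\bigl\{(Y_n,Y_{n-1},\ldots,Y_{n-k+1})\notin S_k
  \text{ for all }1\le k\le n\bigr\}.
\]
Then $u_n=\PP(A_n)$ equals $\PP(\tau>n)$. Taking $k=n$ and using symmetry shows
that almost surely only finitely many $A_n$ occur. For $m<n$, the conditions
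with $k\le n-m$ involve only $Y_{m+1},\ldots,Y_n$, so
$\PP(A_m\cap A_n)\le u_mu_{n-m}$. The variable $W_N=\sum_{n\le N}1_{A_n}$, with
mean $s_N$, therefore has $\EE W_N^2\le s_N+2s_N^2$. If $s_N\ge1$, the
Paley-Zygmund inequality gives $\PP(W_N\ge s_N/2)\ge1/12$. So $s_N\to\infty$
would imply that infinitely many $A_n$ occur with positive probability. Hence
$\EE\tau=1+\sum_{n\ge1}u_n<\infty$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:blocks}]
The argument does not use that $q$ integrates to one. Replacing $q$ by
$e^{-c}q$, we may take $c=0$. For $j\ge0$ define stopping times
\[
  T_0^j=j,\qquad T_{k+1}^j=T_k^j+\tau\bigl(X_{T_k^j+1},X_{T_k^j+2},\ldots\bigr).
\]
The data after $T_k^j$ are i.i.d.\ and independent of the past, so by Tonelli's
theorem,
\begin{equation}
  \label{eq:super}
  \EE\bigl[M_{T^j_{k+1}}(\mu)\bigm|X_1,\ldots,X_{T_k^j}\bigr]
  =\int L_{T_k^j}(P)\,\EE L_\tau(P)\,d\mu(P)\le M_{T_k^j}(\mu).
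\end{equation}
If $P_0(q=0)>0$, then $q^n=0$ for large $n$. By (\ref{eq:super}) all
$M_{T_k^0}(\mu)$ are finite, so $m_n(\mu)=0$ for large $n$ and we are done.
Assume therefore that $q>0$ almost surely. Then $M_j(\mu)<\infty$, and
conditionally on $X^j$, (\ref{eq:super}) describes a non-negative
supermartingale. Thus $Y_j=\sup_kM_{T_k^j}(\mu)$ is finite almost surely.

Call a word $(x_1,\ldots,x_r)$ a \emph{block} if $\tau=r$ on the sequences that
begin with it. For $0\le j\le n$ define the events
\begin{align*}
  F_{j,n}&=\{(X_{j+1},\ldots,X_n)\text{ is a concatenation of blocks}\},\\
  H_{j,n}&=\{(X_n,\ldots,X_{j+1})\text{ is a concatenation of blocks}\},\\
  D_j&=\{\text{no initial segment of }(X_j,\ldots,X_1)\text{ is a block}\},
\end{align*}
where the empty concatenation is allowed. On $F_{j,n}$ we have $n=T^j_k$ for
some $k$, so $M_n(\mu)\le Y_j$. Since $\PP(D_j)=\PP(\tau>j)$ is summable, there
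is a $J$ such that $D=\bigcup_{j>J}D_j$ has probability at most $1/4$. Remove
blocks from the front of $(X_n,\ldots,X_1)$ for as long as possible. This
process ends at some $j$ for which $H_{j,n}\cap D_j$ occurs. Hence
$D^c\subset\bigcup_{j\le J}H_{j,n}$ for all $n\ge J$.

Let $\scrE_n$ be the $\sigma$-algebra of events invariant under permutations of
the first $n$ observations. Reversing observations $j+1,\ldots,n$ shows that
$\PP(F_{j,n}|\scrE_n)=\PP(H_{j,n}|\scrE_n)$. Put $Y=\max_{j\le J}Y_j$ and choose
$\lambda$ with $(J+1)\PP(Y>\lambda)\le1/2$. Since $M_n(\mu)$ is
$\scrE_n$-measurable, for $n\ge J$,
\[
  1\{M_n(\mu)>\lambda\}\,\PP(D^c|\scrE_n)
  \le\sum_{j\le J}\PP\bigl(\{M_n(\mu)>\lambda\}\cap F_{j,n}\bigm|\scrE_n\bigr)
  \le(J+1)\,\PP(Y>\lambda|\scrE_n).
\]
By reverse martingale convergence and the Hewitt-Savage law,
$\PP(D^c|\scrE_n)$ has an almost-sure limit of at least $3/4$, and the
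right-hand side has a limit of at most $1/2$. So $M_n(\mu)\le\lambda$ for all
large $n$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:gamma}]
Write $T_k=T_k^0$ for the iterates of a stopping time $\tau$, as in the
previous proof.

Let $0<c<\gamma(V,Q)$. There are $\tau\in\scrT$ and $\rho\in(0,1)$ with
$\pi_\tau(V,Q)\le\rho$ and $c\,\EE\tau<\log(1/\rho)$. Let $\kappa$ be the first
$k\ge1$ with $cT_k\le k\log(1/\rho)$. The strong law and
lemma~\ref{lem:entrance}, applied to the increments of $(T_k)$, give
$\EE\kappa<\infty$. So $T_\kappa\in\scrT$ by Wald's identity. For $P\in V$ the
sequence $\rho^{-k}L_{T_k}(P)$ is a non-negative supermartingale, whence
\[
  \EE\bigl[e^{cT_\kappa}L_{T_\kappa}(P)\bigr]
  \le\EE\bigl[\rho^{-\kappa}L_{T_\kappa}(P)\bigr]\le1 .
\]
Lemma~\ref{lem:blocks} now gives $\Gamma(V,Q)\ge c$.

Conversely, let $0<c<\Gamma(V,Q)$. By (\ref{eq:sandwich}), the symmetric events
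$S_n=\{2n^2e^{cn}g_n\le q^n\}$ occur for all large $n$, almost surely. Their
entrance time $\tau$ lies in $\scrT$ by lemma~\ref{lem:entrance}. For $P\in V$,
\[
  \EE\bigl[e^{c\tau}L_\tau(P)\bigr]
  \le\sum_{n\ge1}\EE\bigl[1_{S_n}e^{cn}L_n(P)\bigr]
  \le\sum_{n\ge1}\frac1{2n^2}\,\EE\,\frac{p^n}{g_n}\le1 .
\]
Let $\tau_N$ be the first of the iterates $T_k$ that is at least $N$. Optional
stopping of the supermartingale $e^{cT_k}L_{T_k}(P)$ gives
$\pi_{\tau_N}(V,Q)\le e^{-cN}$. Wald's identity and the elementary renewal
theorem give $\EE\tau_N/N\to1$. Hence $\gamma(V,Q)\ge c$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:bounded}]
Write $\Lambda(\mu)$ for the almost-sure value of $\limsup_nM_n(\mu)$. Clearly
(c) implies (b). If (a) fails, choose probability measures $\mu_k$ on $V$ with
$\PP(\sup_{n\ge4^k}M_n(\mu_k)>4^k)>1-2^{-k}$. By the Borel-Cantelli lemma,
$\Lambda(\sum_k2^{-k}\mu_k)=\infty$. So (b) implies (a). It remains to derive
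(c) from (a).

\emph{Step 1: a uniform bound.} Let $\mu$ be a probability measure on $V$ and
let $\hat\mu_k$ be the empirical measure of the first $k$ terms of an i.i.d.\
sample from $\mu$. By the strong law for non-negative variables and Fubini's
theorem, there is a realization of this sample such that
$M_n(\hat\mu_k)\to M_n(\mu)$ as $k\to\infty$, for all $n$, $\PP$-almost surely.
Fatou's lemma and (\ref{eq:max}) give $\PP(\sup_{n\ge N}M_n(\mu)>N)<1$. Thus
\begin{equation}
  \label{eq:unif}
  \Lambda(\mu)\le N\mu(V)\quad\text{for every finite measure $\mu$ on $V$.}
\end{equation}
If $P_0(q=0)>0$, then $M_n(\mu)\in\{0,\infty\}$ for large $n$ and no $P$ has
$p/q=1$ almost surely, so (c) follows. Assume from now on that $q>0$ almost
surely, and put $f_P=p/q$.

\emph{Step 2: invariance.} For $P_0^k$-almost every $x\in\scrX^k$, the measure
$d\mu_x(P)=\prod_{i\le k}f_P(x_i)\,d\mu(P)$ is finite. On the data sequence
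$(x,y)$, the value of $M_{k+n}(\mu)$ is that of $M_n(\mu_x)$ on $y$. By Fubini's
theorem, $\Lambda(\mu_x)=\Lambda(\mu)$ for almost every $x$.

\emph{Step 3: linearization.} The map $h\mapsto\Lambda(h^+\mu)$ is sublinear on
$L^1(\mu)$. By the Hahn-Banach theorem it dominates a linear functional
$\varphi$ with $\varphi(1)=\Lambda(\mu)$. By (\ref{eq:unif}),
$-N\|h^-\|_1\le\varphi(h)\le N\|h^+\|_1$. So $\varphi$ is integration against a
measure $\lambda$ with $0\le\lambda\le N\mu$ and $\lambda(V)=\Lambda(\mu)$. By
step 2, for all $k$ and almost every $x\in\scrX^k$,
\[
  \int\prod_{i\le k}f_P(x_i)\,d\lambda(P)\le\Lambda(\mu_x)=\Lambda(\mu).
\]
Let $P_0(A)>0$ and integrate over $x$ with respect to $P_0(\cdot|A)^k$. This
shows that $\int P_0(f_P|A)^k\,d\lambda(P)$ is bounded in $k$. Hence
$P_0(f_P|A)\le1$ for $\lambda$-almost all $P$. The measure with density
$f_P(x)$ relative to $\lambda\times P_0$ is therefore at most $\lambda\times P_0$
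on rectangles, and so on all measurable sets. It follows that $\lambda(V_+)=0$,
where $V_+=\{P\in V:P_0(f_P>1)>0\}$.

\emph{Step 4: conclusion.} Apply step 3 to the restriction of $\mu$ to $V_+$.
Then $\lambda=0$, so $\Lambda(\mu|_{V_+})=0$. For $P\in V\setminus V_+$ we have
$L_n(P)\le1$ almost surely, and $L_n(P)\to0$ unless $f_P=1$ almost surely.
Fubini's theorem and dominated convergence give (c).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We first show how to integrate over $Q$. Let $\mu$ be the restriction of $\Pi$
to $V$, let $c\ge0$ and let $\Pi(B')>0$. We claim that
\begin{equation}
  \label{eq:integrate}
  e^{cn}M_n(\mu,Q)\to0\text{ a.s.\ for every }Q\in B'
  \quad\Longrightarrow\quad e^{cn}\,\Pi(V|X^n)\to0\text{ a.s.}
\end{equation}
By Fubini's theorem, for almost every data sequence the convergence on the left
holds for $\Pi$-almost all $Q\in B'$. If $m_n(\mu)=0$ for some $n$ there is
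nothing to prove. Otherwise Fatou's lemma gives
\[
  \frac1{e^{cn}\,\Pi(V|X^n)}\ge\int_{B'}\frac{d\Pi(Q)}{e^{cn}M_n(\mu,Q)}\to\infty .
\]

(iii) The right-hand side of (\ref{eq:Gamma}) is jointly measurable in $Q$ and
the data. So $\Gamma(V,\cdot)$ is measurable, and by
proposition~\ref{prop:gamma} so is $\gamma(V,\cdot)$. For $c>0$ below the
essential supremum, apply (\ref{eq:sandwich}) and (\ref{eq:integrate}) with
$B'=\{Q:\gamma(V,Q)>c\}$. This proves (\ref{eq:exponent}). For
$\Pi=\frac12(\mu^*+\delta_Q)$ the posterior mass of $V$ is $M_n/(1+M_n)$, with
$M_n=M_n(\mu^*,Q)$. It lies between $\frac12\min\{M_n,1\}$ and $\min\{M_n,1\}$,
so its exponent is $\max\{\Gamma(V,Q),0\}=\gamma(V,Q)$.

(i) Condition (\ref{eq:stop}) says that $\gamma(V,Q)>0$. Both implications
therefore follow from (iii).

(ii) Sufficiency follows from lemma~\ref{lem:bounded} and (\ref{eq:integrate})
with $c=0$. If $p/q=1$ almost surely for some $P\in V$ and $Q\in B$, the prior
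$\frac12(\delta_P+\delta_Q)$ gives $V$ posterior mass $\frac12$ for all $n$. If
the maximal inequality fails for $Q$, lemma~\ref{lem:bounded} provides a
probability measure $\mu$ on $V$ with $\limsup_nM_n(\mu,Q)=\infty$ almost surely.
The prior $\frac12(\mu+\delta_Q)$ then has $\limsup_n\Pi(V|X^n)=1$. Finally, if
$\pi_\tau(V,Q)\le1$, the maximal inequality follows from lemma~\ref{lem:blocks}
with $c=0$ and lemma~\ref{lem:bounded}.

For each prior used to prove necessity, the numerator of (\ref{eq:posterior})
is positive infinitely often, hence for all $n$. So these priors satisfy
$P_0^n\ll P_n^\Pi$.
\end{proof}

\subsection{Proofs for section~\ref{sec:var}}

\begin{proof}[Proof of theorem~\ref{thm:convex}]
Suppose that $G_n\to0$. The first time $\tau$ at which $G_n\le\frac12$ lies in
$\scrT$ by lemma~\ref{lem:entrance}. For $P\in V$ we have
$L_\tau(P,Q)\le\frac12\prod_{i\le\tau}(p/g_1)(X_i)$, and the product is a stopped
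non-negative supermartingale started at one. So $\pi_\tau(V,Q)\le\frac12$. If
$g_1=q$ almost surely, then $\pi_1(V,Q)\le1$. Thus (c) implies (b), and (b)
implies (a) by lemmata~\ref{lem:blocks} and~\ref{lem:bounded}.

Suppose that (c) fails. Then $g_1>0$ almost surely, since otherwise $G_n=0$ for
large $n$. If $P_0(q=0)>0$, then $G_n=\infty$ for large $n$. If not, $\log G_n$
is a real random walk that is not identically zero and does not drift to
$-\infty$, so its limit superior is $+\infty$ \cite[section XII.2]{Feller71}. In
both cases $\limsup_nG_n=\infty$. By convexity there are $P_k\in V$ with
$p_k\to g_1$ almost surely. Then $L_n(P_k,Q)\to G_n$ for every $n$, and
$\PP(\sup_{n\ge N}L_n(P_k,Q)>N)\to1$ for every $N$. So (a) fails.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:KZ}]
Fix $Q\in B$. Since $g_1$ is a limit of densities from $\co(V)$, Fatou's lemma
gives $\rho=P_0(g_1/q)^\alpha<1$. Then $\sum_n\EE G_n^\alpha=\sum_n\rho^n<\infty$,
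so $G_n\to0$ almost surely. By theorem~\ref{thm:convex}, $\gamma(V,Q)>0$. Now
apply (\ref{eq:exponent}).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:KL}]
Put $Z_n=g_n/p_0^n$, so that $\EE Z_n\le1$. By (\ref{eq:sandwich}),
$\Gamma(V,P_0)=\liminf_n-n^{-1}\log Z_n$. Since $Z_n-\log Z_n\ge0$, Fatou's lemma
gives
\[
  \Gamma(V,P_0)\le\liminf_n\frac1n\,\EE(Z_n-\log Z_n)
  \le\liminf_n\frac{1+K_n(V)}n\le K_\infty(V).
\]
Conversely, let $c<K_k(V)/k$. Cut the data into blocks of length $k$ and let
$\xi_r$ be the value of $Z_k$ on the $r$-th block. By the strong law,
$e^{ckr}\xi_1\cdots\xi_r\le1$ for all large $r$. The first such $r$, say
$\kappa$, has finite mean by lemma~\ref{lem:entrance}. For $\tau=k\kappa$ and
$P\in V$, the variable $e^{c\tau}L_\tau(P,P_0)$ is at most the product of
$p^k/g_k$ over the first $\kappa$ blocks, which has mean at most one.
Lemma~\ref{lem:blocks} gives $\Gamma(V,P_0)\ge c$. So
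$\Gamma(V,P_0)=K_\infty(V)$. The formula for general $Q$ follows because
$n^{-1}\log(p_0^n/q^n)\to K(Q)$ almost surely.

If $K_k(V)=0$, then $\EE(Z_k-1-\log Z_k)\le0$, so $Z_k=1$ almost surely. The
densities $h_j$ from $\co(V^k)$ that converge to $g_k$ then satisfy
$\EE(1-h_j/p_0^k)^+\to0$, which is convergence to $P_0^k$ in total variation.
Conversely, if $P_0^k$ lies in the total-variation closure of $\co(V^k)$, then
$\EE(1/Z_k)\le1$ by lemma~\ref{lem:ripr} and Fatou's lemma. Jensen's inequality
gives $K_k(V)=0$.
\end{proof}

The last two proofs use the following observation. If $Y_1,Y_2,\ldots$ are
finite non-negative random variables, there are weights $w_j>0$ with
\begin{equation}
  \label{eq:weights}
  \sum_jw_j<\infty,\qquad\sum_jw_jY_j<\infty\quad\text{almost surely.}
\end{equation}
Indeed, it suffices to take $w_j\le2^{-j}$ so small that
$\PP(w_jY_j>2^{-j})\le2^{-j}$.

\begin{proof}[Proof of theorem~\ref{thm:converse}]
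Part (i) follows from (\ref{eq:exponent}) and theorem~\ref{thm:KL}. For (ii),
the previous proof shows that $g_n=p_0^n$ almost surely for all $n$. So
$m_n(\mu^*)\ge p_0^n/(4n^2)$ for large $n$, and $m_n(\mu^*)>0$ for all $n$.
Choose $Q_j$ with $0<K(Q_j)<1/j$ and put $\sigma_j=\delta_{Q_j}$. Each
$m_n(\sigma_j)/p_0^n$ tends to zero exponentially fast. Hence
$R_{j,n}=m_n(\sigma_j)/m_n(\mu^*)\to0$, and $Y_j=\sup_nR_{j,n}$ is finite. With
weights as in (\ref{eq:weights}), dominated convergence gives
$\sum_jw_jR_{j,n}\to0$. The prior proportional to $\mu^*+\sum_jw_j\sigma_j$ is a
Kullback-Leibler prior, and its posterior concentrates on $V$.

For the last assertion we change $\mu^*$ and the $\sigma_j$. Hellinger balls are
measurable by Fubini's theorem. As a ball $U\subset V$ shrinks to its centre
$P$, the density $m_n(\Pi_0(\cdot|U))$ tends to $p^n$ in $L^1(\nu^n)$, hence in
$P_0^n$-probability. So the measures $\mu_n$ in (\ref{eq:mun}), and with them
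$\mu^*$, can be chosen absolutely continuous with respect to $\Pi_0$. By
separability, $\scrP\setminus\{P_0\}$ is a countable disjoint union of non-empty
measurable sets $D_j$, each contained in a Hellinger ball at positive distance
from $P_0$. Hellinger balls in the set of all distributions are convex, so
$K_1(D_j)>0$ by theorem~\ref{thm:KL}. Let $\sigma_j$ be the restriction of
$\Pi_0$ to $D_j$. By theorem~\ref{thm:KL} and (\ref{eq:sandwich}), applied to
$D_j$, the ratio $m_n(\sigma_j)/p_0^n$ again tends to zero exponentially fast.
The construction above now yields a prior equivalent to $\Pi_0$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:nbhd}]
The first assertion follows from (\ref{eq:exponent}) and theorem~\ref{thm:KL}.
For the second, choose $c$ with $K_\infty(V)<c<\bar K$ and $Q_j\in B_j$ with
$K(Q_j)>c$. By the strong law, $Y_j=\sup_ne^{cn}q_j^n/p_0^n$ is finite. Take
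weights as in (\ref{eq:weights}) and let $\Pi$ be proportional to
$\mu^*+\sum_jw_j\delta_{Q_j}$. Then $e^{cn}\sum_jw_jq_j^n/p_0^n$ is bounded in
$n$, whereas $\limsup_ne^{cn}m_n(\mu^*)/p_0^n=\infty$ by theorem~\ref{thm:KL}.
Hence $\limsup_n\Pi(V|X^n)=1$.
\end{proof}

\end{document}
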